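\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frmm}{\mathfrak{m}}
\newcommand{\llbracket}{[\negthinspace[}
\newcommand{\rrbracket}{]\negthinspace]}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Inversion of Adjunction via the Jacobian Criterion}
\author{Claude}
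\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Inversion of Adjunction compares the singularities of a variety with
those of a pair on an ambient space. In its precise form it is an
equality of minimal log discrepancies. For a nonsingular ambient
space, such an equality was proved by Ein and Musta\c{t}\u{a}
\cite{EM09} and independently by Kawakita \cite{Kaw}, extending
\cite{EMY} and \cite{EM04}. This note gives a short proof of their
theorem from standard commutative algebra.

We work over an algebraically closed field $k$ of any characteristic.
Let $X$ be a normal variety of dimension $n$, and let $r$ be a
positive integer such that $rK_X$ is Cartier. The theorem involves a
correction term built from two ideals on $X$. One is the Jacobian
ideal $\Jac_X={\rm Fitt}^n(\Omega_X)$. The other is the ideal
$I_{Z_r}$ such that the natural map
$(\Omega_X^n)^{\otimes r}\to\OO(rK_X)$ has image
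$I_{Z_r}\cdot\OO(rK_X)$. Following \cite{EM09}, we put
$$J_r=\bigl(\overline{\Jac_X^r}\colon I_{Z_r}\bigr),$$
where the bar denotes integral closure. Minimal log discrepancies are
recalled in \S 3.

\begin{theorem}[\cite{EM09}, Theorems~1.1 and 8.1; \cite{Kaw}]\label{main}
Suppose that $X$ as above is a closed subvariety of codimension $c$
of a nonsingular variety $A$. Let $Y=\sum_{i=1}^sq_iY_i$, with real
coefficients $q_i\geq 0$ and closed subschemes $Y_i\subset A$ whose
supports do not contain $X$. Then every proper closed subset $W$ of
$X$ satisfies
\begin{equation}\label{eq_main}
\mld(W;A,Y+cX)=\mld\Bigl(W;X,Y\vert_X+\frac{1}{r}V(J_r)\Bigr).
\end{equation}
Moreover, $V(J_r)$ is supported exactly on the locus where $X$ is not
locally a complete intersection.
\end{theorem}

The original proofs, and those of the extension to arbitrary
varieties in \cite{Ish} and \cite{dFD14}, express both sides of
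(\ref{eq_main}) through codimensions of cylinders in spaces of arcs.
On the singular variety $X$, defining this codimension requires the
results of Denef and Loeser \cite{DL} on liftings of jets and on
fibers of truncation maps. Relating it to discrepancies requires their
Birational Transformation Theorem. This material occupies
\S\S 4--7 of \cite{EM09}. Ishii and Reguera \cite{IR} removed
resolution of singularities and the restriction on the characteristic,
but kept these tools. More recently, Gongyo, Nakamura and Shibata
\cite{GNS} deduced precise Inversion of Adjunction for dlt pairs from
the lower semicontinuity of minimal log discrepancies, for which see
\cite{Lan}. Their result allows a singular ambient space, but it has
semicontinuity as an input and it does not contain
Theorem~\ref{main}.

The proof below uses none of the results just mentioned, and it needs
neither resolution of singularities nor duality theory. The difficult
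inequality comes from one dimension count in the nonsingular variety
of $m$--jets of $A$. Given a divisor $E$ over $A$, of discrepancy
$k_E$, we choose a generic arc on $X$ in a family attached to $E$.
This arc defines a valuation $v$ on $X$. Take $c$ functions $f_i$
vanishing on $X$ and $n$ further functions $h_i$, and let $\Delta$ be
their Jacobian determinant. For $m\gg0$ we find a variety $T$ of
$m$--jets with
$$c(m+1)+\sum_iv(h_i)-v(\Delta)\ \leq\ \codim T\ \leq\
k_E+1+c\bigl(m+1-\ord_E(X)\bigr).$$
The first inequality is the Jacobian criterion, and the second is
Krull's Principal Ideal Theorem. The terms in $m$ cancel, leaving a
bound for $\sum_iv(h_i)-v(\Delta)$ that is independent of the chosen
functions. Linear algebra over the valuation ring then shows both that
$v$ is divisorial and that its log discrepancy satisfies the same
bound.

In \S 2 we prove the one fact about jets that we need, a rank
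estimate, and draw two consequences. In \S 3 we describe log
discrepancies by Jacobian determinants. Formula (\ref{eq_main}) is
proved in \S 4, and the support of $V(J_r)$ is determined in the
Appendix.

\subsection*{Acknowledgements}
Several ingredients come from earlier work. Cutting a family of jets
by $c$ equations, and using constant jets to see that it meets the
arcs of $X$, are ideas of \cite{EMY}, \cite{EM04}, \cite{EM09} and
\cite{Kaw}. Versions of identity (\ref{eq_delta}) are obtained by
duality in the last two papers. Tangent spaces to jet schemes were
used to compute discrepancies by de Fernex and Docampo \cite{dFD14},
\cite{dFD20}, and Lemma~\ref{rank} is an elementary case of their
calculations. That generic arcs of cylinders give divisorial
valuations is known by other methods, see \cite{ELM}, \cite{dFEI},
\cite{IR} and \cite{CdFD}. The use of logarithmic differentials to
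measure forms at a valuation appears in Temkin's work \cite{Tem}, and
Lemma~\ref{up} is a local variant of Eisenstein's adjunction formula
\cite{Eis}. The contribution of this note is the direct estimate in
Lemma~\ref{down} and its combination with Proposition~\ref{lambda}.

\section{Jets on nonsingular varieties}

By a \emph{chart} we mean a nonsingular affine variety $U=\Spec R$
together with \emph{coordinates} $x_1,\ldots,x_N\in R$, that is,
functions whose differentials form a basis of $\Omega_U$. For
$h_1,\ldots,h_N\in R$ we write
$\Delta(h_1,\ldots,h_N)=\det(\partial h_i/\partial x_a)$.

Let $R_m$ be the polynomial ring over $R$ in variables $x_i^{(j)}$,
for $1\leq i\leq N$ and $1\leq j\leq m$, and let
$R_\infty=\bigcup_mR_m$. We put $U_m=\Spec R_m=U\times\AAA^{mN}$ and
$U_\infty=\Spec R_\infty$. Since $U$ is \'etale over $\AAA^N$, there
is a unique $k$--algebra homomorphism
$$R\to R_\infty\llbracket t\rrbracket,\qquad
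h\mapsto\sum_{j\geq0}h^{(j)}t^j,$$
such that $h^{(0)}=h$ and the higher coefficients of $x_i$ are the
variables $x_i^{(j)}$. We have $h^{(j)}\in R_j$. Again by
\'etaleness, for a $k$--algebra $B$ this identifies the $B$--valued
points of $U_m$ with the homomorphisms $R\to B[t]/(t^{m+1})$, and
those of $U_\infty$ with the homomorphisms
$R\to B\llbracket t\rrbracket$. Thus $U_m$ and $U_\infty$ are the
usual schemes of $m$--jets and of arcs. A morphism of charts
$g\colon U'\to U$ induces $g_m\colon U'_m\to U_m$, with
$g_m^*(h^{(j)})=(g^*h)^{(j)}$.

Points of $U_\infty$ need not be closed. A point $\gamma$ with residue
field $K$ is viewed as a homomorphism
$\gamma\colon R\to K\llbracket t\rrbracket$. We write
$\ord_\gamma(h)$ for the order of $\gamma(h)$, and $\gamma_m$ for the
image of $\gamma$ in $U_m$. If $\gamma'$ is a generization of
$\gamma$, then $\ord_{\gamma'}\leq\ord_\gamma$.

\begin{lemma}\label{rank}
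Let $h_1,\ldots,h_N\in R$ and $\gamma\in U_\infty$, and suppose that
$e=\ord_\gamma\Delta(h_1,\ldots,h_N)$ is finite. For every $m\in\NN$,
the $(m+1)N$ differentials $dh_i^{(j)}$, with $j\leq m$, have rank at
least $(m+1)N-e$ at $\gamma_m$.
\end{lemma}

\begin{proof}
The map $h\mapsto\sum_{j\leq m}dh^{(j)}t^j$ is a derivation modulo
$t^{m+1}$. Hence at $\gamma$ we have
$$\sum_{j\leq m}dh_i^{(j)}t^j\equiv\sum_{a=1}^N
\gamma\Bigl(\frac{\partial h_i}{\partial x_a}\Bigr)
\sum_{j\leq m}dx_a^{(j)}t^j\pmod{t^{m+1}}.$$
So the Jacobian matrix of the $h_i^{(j)}$ with respect to the
coordinates $x_a^{(j)}$ represents the $K$--linear endomorphism of
$(K[t]/(t^{m+1}))^N$ given by
$H=(\gamma(\partial h_i/\partial x_a))$. Its cokernel is a quotient of
$K\llbracket t\rrbracket^N/H\cdot K\llbracket t\rrbracket^N$, which
has dimension $\ord(\det H)=e$.
\end{proof}

The lemma gives both a lower and an upper bound for codimensions.

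\begin{corollary}\label{lower}
In the setting of Lemma~\ref{rank}, let $T\subseteq U_m$ be an
irreducible closed subset containing $\gamma_m$. If $h_i^{(j)}$
vanishes on $T$ for $\nu$ pairs $(i,j)$ with $j\leq m$, then
$\codim T\geq\nu-e$.
\end{corollary}

\begin{proof}
We may assume $\nu>e$. Among these $\nu$ functions, some $\nu-e$ have
independent differentials at $\gamma_m$. Near $\gamma_m$ they define a
nonsingular subscheme of codimension $\nu-e$ containing $T$.
\end{proof}

A \emph{divisor over} a variety $X$ is a prime divisor $E$ on a normal
variety $X'$ with a birational morphism to $X$, not necessarily
proper. Only its valuation $\ord_E$ matters. Its \emph{center}
$c_X(E)$ is the closure of its image. If $X$ is normal and $rK_X$ is
Cartier, we denote by $k_E$ the coefficient of $E$ in $K_{X'/X}$.

\begin{corollary}\label{upper}
For every divisor $E$ over $U$ and every $\ell\in\NN$, there is an
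irreducible closed subset $C\subseteq U_\ell$ such that:
\begin{enumerate}
\item[i)] $\codim C\leq k_E+1$.
\item[ii)] For $h\in R$ and $j\leq\ell$, the function $h^{(j)}$
vanishes on $C$ if $j<\ord_E(h)$.
\item[iii)] $C$ contains the constant jet $h\mapsto h(p)$ at some
closed point $p\in c_U(E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a birational morphism $g\colon U'\to U$ from a chart with
coordinates $y_1,\ldots,y_N$, such that $E=V(y_1)$ and the Jacobian
determinant of $g$ is a unit times $y_1^{k_E}$. Let
$S=E\times\AAA^{\ell N}\subset U'_\ell$, an irreducible hypersurface,
and let $C$ be the closure of $g_\ell(S)$. Every jet in $S$ sends
$y_1$ into $(t)$, which gives ii). The constant jets at the points of
$E$ lie in $S$, which gives iii).

Take a $k$--valued arc $\gamma$ on $U'$ with $\ord_\gamma(y_1)=1$.
Lemma~\ref{rank}, applied to the functions $g^*x_i$, shows that the
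tangent map of $g_\ell$ at $\gamma_\ell\in S$ has kernel of dimension
at most $k_E$. The fiber of $S\to C$ through $\gamma_\ell$ therefore
has dimension at most $k_E$ at that point, and
$\dim C\geq\dim S-k_E$.
\end{proof}

\section{Log discrepancies via Jacobian determinants}

Let $X$ be normal of dimension $n\geq1$, with $rK_X$ Cartier, and let
$Y=\sum_iq_iY_i$ be a real combination of proper closed subschemes of
$X$. The \emph{log discrepancy} of a divisor $F$ over $X$ is
$$a(F;X,Y)=k_F+1-\sum_iq_i\ord_F(Y_i).$$
The \emph{minimal log discrepancy} $\mld(W;X,Y)$ is the infimum of
these numbers over the $F$ with $c_X(F)\subseteq W$. When $n=1$, a
negative infimum is replaced by $-\infty$ by convention. When
$n\geq2$, a negative infimum is automatically $-\infty$. Indeed, in
coordinates centered at a general point of $F=V(u_1)$, the
substitution $u_1=u_2^mz$ produces a divisor lying over $F$ with log
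discrepancy $m\cdot a(F;X,Y)+1$. In all dimensions, therefore,
\begin{equation}\label{eq_mld}
\mld(W;X,Y)=\inf\{q\cdot a(F;X,Y)\mid q\in\ZZ_{>0},\
c_X(F)\subseteq W\}.
\end{equation}

Theorem~\ref{main} can be checked on an open cover of $A$. For the
rest of the paper we thus assume that $A=\Spec R$ is a chart of
dimension $N=n+c$, that $X$ is defined by the prime ideal
$I\subset R$, and that $\OO(rK_X)$ is generated by one section
$\omega$. Let $L$ be the function field of $X$. For a rational
$n$--form $\alpha\in\Omega^n_{L/k}$, the quotient
$\alpha^{\otimes r}/\omega$ is an element of $L$.

Throughout, $f=(f_1,\ldots,f_c)$ denotes a $c$--tuple of elements of
$I$. It defines an $\OO_X$--linear map
$$\theta_f\colon\Omega_X^n\to\OO_X,\qquad
\theta_f(dh_1\wedge\ldots\wedge dh_n)=
\Delta(f_1,\ldots,f_c,h_1,\ldots,h_n)\vert_X.$$
This is well defined because the differentials of any $c+1$ elements
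of $I$ are dependent at the generic point of $X$. We abbreviate the
determinant to $\Delta(f,h)$, and we extend $\theta_f$ to rational
forms by linearity. The function
$\delta_f=\theta_f^{\otimes r}(\omega)$ is regular on $X_{\rm reg}$,
hence on $X$ by normality. By its definition,
\begin{equation}\label{eq_delta}
\theta_f(\alpha)^r=\delta_f\cdot\frac{\alpha^{\otimes r}}{\omega}
\qquad\text{for all }\alpha\in\Omega^n_{L/k}.
\end{equation}

A \emph{valuation on} $X$ will mean a nonzero valuation
$v\colon L^*\to\ZZ$, not necessarily surjective, that is nonnegative
on $\OO(X)$. Its valuation ring is $(\OO_v,\frmm_v)$. For $h\in R$ we
write $v(h)$ for $v(h\vert_X)$, with $v(0)=\infty$. Recall that a
function $u\in\OO(X)$ is integral over an ideal $\fra$ if and only if
$v(u)\geq v(\fra)$ for all valuations $v$ on $X$ (see
\cite[\S 6.8]{HS}).

\begin{lemma}\label{defect}
The ideal $J_r$ is the integral closure of the ideal $\frd$ generated
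by all the $\delta_f$.
\end{lemma}

\begin{proof}
The ideal $\Jac_X$ is generated by the $\theta_f(\alpha)$, and
$I_{Z_r}$ by the $\alpha_1\otimes\ldots\otimes\alpha_r/\omega$, where
$\alpha$ and the $\alpha_i$ are sections of $\Omega_X^n$. The value of
a valuation $v$ on a generator of the second kind is the average of
the $v(\alpha_i^{\otimes r}/\omega)$. Minimizing over $f$ and $\alpha$
in (\ref{eq_delta}), we get
$$r\cdot v(\Jac_X)=v(\frd)+v(I_{Z_r}).$$
Hence $u\cdot I_{Z_r}\subseteq\overline{\Jac_X^r}$ if and only if
$v(u)\geq v(\frd)$ for all $v$.
\end{proof}

For a valuation $v$ on $X$, let $\Lambda_v\subseteq\Omega_{L/k}$ be
the $\OO_v$--module generated by the forms $du/u$, for $u\in L^*$. It
contains $du$ for every $u\in\OO_v$. Let
$\Lambda_v^n\subseteq\Omega^n_{L/k}$ be the module generated by the
$n$--fold exterior products of elements of $\Lambda_v$. We define
$$\lambda(v)=\sup\{-v(\theta_f(\alpha))\mid f_1,\ldots,f_c\in I,\
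\alpha\in\Lambda_v^n\}\in\ZZ\cup\{\infty\}.$$
Since logarithmic differentiation turns quotients into differences,
$\Lambda_v$ is already generated by the $dh/h$ with
$h\in R\smallsetminus I$. It follows that
\begin{equation}\label{eq_lambda}
\lambda(v)=\sup\Bigl\{\sum_{i=1}^nv(h_i)-v(\Delta(f,h))\Bigm|
f_1,\ldots,f_c\in I,\ h_1,\ldots,h_n\in R\smallsetminus I\Bigr\}.
\end{equation}

\begin{proposition}\label{lambda}
Let $v$ be a valuation on $X$.
\begin{enumerate}
\item[i)] If $v=q\cdot\ord_F$ for a divisor $F$ over $X$ and a
positive integer $q$, then
$\lambda(v)=q\cdot a(F;X,\frac1rV(J_r))$.
\item[ii)] If $\lambda(v)<\infty$, then $v$ is of this form.
\end{enumerate}
\end{proposition}

\begin{proof}
For i), choose coordinates $u_1,\ldots,u_n$ near the generic point of
$F$, with $F=V(u_1)$. Every element of $L^*$ is a unit of $\OO_v$
times a power of $u_1$, so $du_1/u_1,du_2,\ldots,du_n$ is a basis of
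$\Lambda_v$. The exterior product $\alpha$ of this basis generates
$\Lambda_v^n$, and $\ord_F(\alpha^{\otimes r}/\omega)=-r(k_F+1)$ by
the definition of $k_F$. Lemma~\ref{defect} gives
$\min_fv(\delta_f)=v(J_r)$, and the formula follows from
(\ref{eq_delta}).

For ii), note that the supremum defining $\lambda(v)$ is attained at
some $f$ and some $\alpha=\alpha_1\wedge\ldots\wedge\alpha_n\neq0$
with $\alpha_i\in\Lambda_v$. Write an arbitrary $\beta\in\Lambda_v$ as
$\sum_ib_i\alpha_i$, with $b_i\in L$. Replacing $\alpha_i$ by $\beta$
multiplies $\alpha$ by $b_i$, so $v(b_i)\geq0$ by maximality. Hence
the $\alpha_i$ form a basis of $\Lambda_v$, and
$V=\Lambda_v/\frmm_v\Lambda_v$ has dimension $n$ over
$\kappa=\OO_v/\frmm_v$.

The derivation $d\colon\OO_v\to V$ vanishes on $\frmm_v$, because
$du=u\cdot du/u$. It thus induces a $k$--derivation $\kappa\to V$. If
$\pi$ generates $\frmm_v$, then $V$ is spanned by $d\pi/\pi$ and the
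image of this derivation. So there are $u_2,\ldots,u_n\in\OO_v$ whose
residues have linearly independent images in $V$. These residues are
algebraically independent over $k$. Indeed, differentiating a nonzero
relation of least degree shows that all its partial derivatives are
zero. As $k$ is perfect, the relation would be a constant or a proper
power, which is impossible.

Let $X'$ be the normalization of $\Spec\OO(X)[u_2,\ldots,u_n]$. The
center of $v$ on $X'$ has dimension at least $n-1$, and it is not $X'$
since $v\neq0$. It is therefore a prime divisor $F$. The ring $\OO_v$
dominates the discrete valuation ring $\OO_{X',F}$, so the two are
equal.
\end{proof}

\section{Inversion of Adjunction}

Formula (\ref{eq_main}) will follow from two lemmas, which pass from
$A$ to $X$ and from $X$ to $A$. The first one contains the dimension
count described in the Introduction.

\begin{lemma}\label{down}
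Let $E$ be a divisor over $A$ with $c_A(E)\subsetneq X$, and let
$\ell\geq1$. There is a valuation $v$ on $X$ such that
$$\lambda(v)\leq a(E;A,cX)\quad\text{and}\quad
v(h)\geq\min\{\ord_E(h),\ell\}\ \text{ for all }h\in R.$$
\end{lemma}

\begin{proof}
Put $\mu=\ord_E(I)$. After increasing $\ell$, we may assume that
$\ell\geq\mu$. Let $C\subseteq A_\ell$ and $p\in X$ be given by
Corollary~\ref{upper}, and consider the closed set
$$Z=\{\gamma\in A_\infty\mid\gamma_\ell\in C,\ \gamma(I)=0\}.$$

We first construct $v$. Take any divisor over $X$ with center $p$, for
example on the normalized blow-up of $p$. By Cohen's Structure
Theorem, its completed local ring is isomorphic as a $k$--algebra to
$K\llbracket t\rrbracket$, for a field $K\supseteq k$. This gives a
homomorphism $R\to K\llbracket t\rrbracket$ with kernel $I$, sending
each $h$ to $h(p)$ modulo $t$. Substituting $t^{\ell+1}$ for $t$, we
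obtain an arc with kernel $I$ whose $\ell$--jet is the constant jet at
$p$. This arc lies in $Z$. Let $\gamma$ be the generic point of an
irreducible component of $Z$ that contains it. The kernel of $\gamma$
is again $I$, so $\ord_\gamma$ extends to a valuation $v$ of $L$.
Corollary~\ref{upper}~ii) gives $v(h)\geq\min\{\ord_E(h),\ell\}$ for
all $h$. In particular $v\neq0$, since some $h\notin I$ vanishes on
$c_A(E)$.

To bound $\lambda(v)$ we use (\ref{eq_lambda}). Fix
$f_1,\ldots,f_c\in I$ and $h_1,\ldots,h_n\in R\smallsetminus I$ such
that $e=v(\Delta(f,h))$ is finite. The $df_i$ are then independent at
the generic point of $X$, so the $f_i$ generate $I$ at that point.
Choose $b\in R\smallsetminus I$ with $bI\subseteq(f_1,\ldots,f_c)$.

Let $\fra\subseteq R_\infty$ be generated by the ideal of $C$ and by
all the $f_i^{(j)}$. We claim that the prime ideal of $\gamma$ is
minimal over $\fra$. Indeed, let $\gamma'$ be a generization of
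$\gamma$ in $V(\fra)$. We have $\gamma'(f_i)=0$ for all $i$, while
$\gamma'(b)\neq0$ because $\gamma(b)\neq0$. Hence $\gamma'(I)=0$. Thus
$\gamma'\in Z$, and $\gamma'=\gamma$ by the choice of $\gamma$.

The finitely many functions $h_i^{(j)}$ with $j<v(h_i)$ vanish at
$\gamma$. By the claim, each has a power in
$\fra\cdot\OO_{A_\infty,\gamma}$. These relations involve only
finitely many elements of $R_\infty$. So for some $m\geq\ell$ these
functions lie in $R_m$, and each has a power in
$\fra_m\cdot\OO_{A_m,\gamma_m}$, where $\fra_m\subseteq R_m$ is
generated by the ideal of $C$ and by the $f_i^{(j)}$ with $j\leq m$.
Let $T$ be an irreducible component of $V(\fra_m)\subseteq A_m$
containing $\gamma_m$.

Both the $f_i^{(j)}$ with $j\leq m$ and the $h_i^{(j)}$ with
$j<v(h_i)$ vanish on $T$. Corollary~\ref{lower} therefore gives
$$\codim T\geq c(m+1)+\sum_{i=1}^nv(h_i)-e.$$
On the other hand, the inverse image $C\times\AAA^{(m-\ell)N}$ of $C$
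in $A_m$ is irreducible of codimension at most $k_E+1$, and the
$f_i^{(j)}$ with $j<\mu$ already vanish on it. The set $V(\fra_m)$ is
cut out in it by the remaining $c(m+1-\mu)$ equations. By Krull's
theorem,
$$\codim T\leq k_E+1+c(m+1-\mu).$$
Comparing the two bounds, we find
$\sum_iv(h_i)-e\leq k_E+1-c\mu=a(E;A,cX)$.
\end{proof}

The opposite direction does not involve jets. We use Zariski's lemma
\cite[Lemma~2.45]{KM}: given a divisor $F$ over a variety, if one
repeatedly blows up the center of $F$, then after finitely many steps
the local ring at the generic point of the center is the valuation
ring of $\ord_F$.

\begin{lemma}\label{up}
Let $F$ be a divisor over $X$, let $v=\ord_F$, and let $\ell\geq1$.
There is a divisor $E$ over $A$ such that
$$a(E;A,cX)\leq\lambda(v)\quad\text{and}\quad
\ord_E(h)\geq\min\{v(h),\ell\}\ \text{ for all }h\in R.$$
\end{lemma}

\begin{proof}
Apply Zariski's lemma to $X$, and blow up the same centers in the
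ambient varieties. Each center is generically nonsingular, so each
ambient variety is nonsingular at the generic point of the next
center. We obtain a birational morphism $A'\to A$, which is an
isomorphism at the generic point of the strict transform $X'$ of $X$,
such that $F$ is a divisor on $X'$ and both $A'$ and $X'$ are
nonsingular at the generic point of $F$. Let $P$ be the local ring of
$A'$ at this point and $I'\subset P$ the ideal of $X'$, so that
$P/I'=\OO_v$. Choose $u_1,\ldots,u_n\in P$ that restrict to
coordinates on $X'$, with $u_1$ defining $F$.

The $\OO_v$--module $I'/(I')^2$ is free of rank $c$, and the image of
$I$ generates a submodule of the same rank. By Nakayama's Lemma, some
$f_1,\ldots,f_c\in I$ give a basis of this submodule. By the theory of
elementary divisors, it has another basis
$u_1^{\rho_1}y_1,\ldots,u_1^{\rho_c}y_c$, where $y_1,\ldots,y_c$
generate $I'$ and $\rho_i\in\NN$. In particular,
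\begin{equation}\label{eq_I}
I\subseteq(u_1^{\rho_1}y_1,\ldots,u_1^{\rho_c}y_c)+(I')^2.
\end{equation}
Shrink $A'$ to a chart with coordinates $y,u$ in which
$F=V(y_1,\ldots,y_c,u_1)$. We write $dx$ for
$dx_1\wedge\ldots\wedge dx_N$, and similarly $df$, $dy$ and $du$. Then
$dx=b\,dy\wedge du$ for some $b\in P\smallsetminus I'$. Put
$\rho=\sum_i\rho_i$. Modulo $I'$, the form $df$ is a unit times
$u_1^\rho\,dy$. Hence $\theta_f(du/u_1)$ is a unit times
$u_1^{\rho-1}/b$, and
\begin{equation}\label{eq_rho}
\lambda(v)\geq v(b)+1-\rho.
\end{equation}

Fix $m$ with $m-\rho>\max\{\ell,v(b),\rho\}$, and define
$A''\subseteq A'\times\AAA^c$ by the equations
$y_i=u_1^{m-\rho_i}z_i$. The map $(z,u)\colon A''\to\AAA^N$ is a base
change of the \'etale map $(y,u)\colon A'\to\AAA^N$, and $A''\to A'$
is an isomorphism where $u_1\neq0$. So $A''$ is a chart, birational to
$A$, and $E=V(u_1)=F\times\AAA^c$ is a divisor over $A$. We have
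$\ord_E(u_1)=1$ and $\ord_E(y_i)=m-\rho_i$, hence
$\ord_E(I')\geq m-\rho$.

Modulo $I'$, every $h\in P\smallsetminus I'$ is a unit times
$u_1^{v(h)}$. Therefore
$$\min\{\ord_E(h),m-\rho\}=\min\{v(h),m-\rho\}
\quad\text{for all }h\in P.$$
This gives the second assertion of the lemma, and also
$\ord_E(b)=v(b)$. Since $dx=b\,u_1^{cm-\rho}dz\wedge du$, we get
$k_E=v(b)+cm-\rho$. Finally, $\ord_E(I)\geq m$ by (\ref{eq_I}). Thus
$a(E;A,cX)\leq v(b)+1-\rho$, and we conclude by (\ref{eq_rho}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Y'=Y\vert_X+\frac1rV(J_r)$. Let $E$ be a divisor over $A$ with
center in $W$. Apply Lemma~\ref{down} with some $\ell\geq1$ that is at
least as large as every $\ord_E(Y_i)$. The resulting valuation $v$ is
positive on the ideal of $W$, and $v(Y_i\vert_X)\geq\ord_E(Y_i)$ for
all $i$. By Proposition~\ref{lambda} we have $v=q\cdot\ord_F$ for a
divisor $F$ over $X$ with center in $W$. Since all $q_i\geq0$,
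$$q\cdot a(F;X,Y')=\lambda(v)-\sum_iq_iv(Y_i\vert_X)
\leq a(E;A,Y+cX).$$

Conversely, let $F$ be a divisor over $X$ with center in $W$. Apply
Lemma~\ref{up} with some $\ell\geq1$ that is at least as large as
every $\ord_F(Y_i\vert_X)$. In the same way, the resulting divisor $E$
has center in $W$ and satisfies
$$a(E;A,Y+cX)\leq\lambda(\ord_F)-\sum_iq_i\ord_F(Y_i\vert_X)
=a(F;X,Y').$$
In view of (\ref{eq_mld}), these two inequalities prove
(\ref{eq_main}). The assertion about the support of $V(J_r)$ is
Proposition~\ref{support} below.
\end{proof}

\section{Appendix: the support of the correction term}

We keep the notation of \S 3. The second half of the following proof
is the argument behind Hartshorne's connectedness theorem \cite{Har}.

\begin{proposition}\label{support}
A closed point $p\in X$ lies outside $V(J_r)$ if and only if $X$ is a
complete intersection at $p$, that is, $I$ is generated by $c$
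elements near $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{defect}, $p\notin V(J_r)$ if and only if
$\delta_f(p)\neq0$ for some $f$. At a nonsingular point of $X$, the
function $\delta_f$ is nonzero exactly when the $df_i$ are
independent, that is, when the $f_i$ generate $I$ near that point.

If the $f_i$ generate $I$ near $p$, then the zeros of $\delta_f$ near
$p$ lie in $X_{\rm sing}$. This set has codimension at least two in
$X$, so $\delta_f(p)\neq0$ by Krull's theorem.

Conversely, suppose that $\delta_f(p)\neq0$. Adding elements of $I^2$
to the $f_i$ does not change $\delta_f$, and in this way we can make
the scheme $M=V(f_1,\ldots,f_c)$ have pure dimension $n$. Indeed,
suppose that $V(f_1,\ldots,f_{i-1})$ has pure codimension $i-1<c$.
None of its minimal primes contains $I^2$, so each meets the affine
space $f_i+I^2$ in a proper, possibly empty, affine subspace. Since
$k$ is infinite, we can move $f_i$ off all of them. The resulting $M$
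is a complete intersection, hence Cohen--Macaulay.

Shrink $A$ around $p$ so that $\delta_f$ is invertible. Then $M$
agrees with $X$ near every point of $X_{\rm reg}$, so
$M\smallsetminus X_{\rm sing}$ is the disjoint union of the open
subschemes $X_{\rm reg}$ and $M\smallsetminus X$. As $M$ is
Cohen--Macaulay and $X_{\rm sing}$ has codimension at least two in it,
the restriction map $\OO(M)\to\OO(M\smallsetminus X_{\rm sing})$ is
bijective. By surjectivity, some $\epsilon\in\OO(M)$ equals $1$ on
$X_{\rm reg}$ and $0$ on $M\smallsetminus X$. By injectivity,
$\epsilon$ annihilates $I\cdot\OO(M)$. Since $X_{\rm reg}$ is dense in
$X$, we have $\epsilon(p)=1$, and so $M=X$ near $p$.
\end{proof}

\end{document}
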